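\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Rota's basis conjecture for trees with many leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $n$ trees on a common set of $n+1$ vertices and give each tree its own color. The graphic case of Rota's basis conjecture asserts that their union decomposes into $n$ edge-disjoint rainbow spanning trees. We prove this for every sufficiently large $n$, provided that in each tree at least $29/30$ of the vertices are leaves. Degrees and edge multiplicities are unrestricted. The same conclusion holds under a leaf condition on only $n^{3/5}$ of the vertices. The proof reduces the problem to a signed count of permutations modulo a prime near $n$, and then constructs a family of such counts whose sum is $\pm1$.
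\end{abstract}

\section{Introduction}

A subgraph of an edge-colored multigraph is \textit{rainbow} if no two of its edges have the same color. Lu and Wang \cite{LW} determined how many colors force $t$ edge-disjoint rainbow spanning trees in $K_n$, and Lu, Meier and Wang \cite{LMW} did so for all host graphs. The methods of \cite{LW} need many colors, and its authors asked for a criterion for edge-disjoint rainbow spanning trees in general graphs. H\"orsch, Kaiser and Kriesell \cite{HKK} showed that the corresponding decision problem is NP-complete, so one looks for sufficient conditions. The most demanding situation is the one with no color and no edge to spare. Its central open problem is the graphic case of Rota's basis conjecture.

\begin{conjecture}[Rota, see \cite{HR}]\label{conj}
Let $T_1,\ldots,T_n$ be trees on a common set $V$ of $n+1$ vertices, and give the edges of $T_c$ the color $c$. Then the multigraph $T_1\cup\cdots\cup T_n$ decomposes into $n$ rainbow spanning trees.
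\end{conjecture}

Montgomery and Sauermann \cite{MS} found $(1-o(1))n$ disjoint rainbow bases in every matroid. The exact results are of two kinds. Those of the first kind restrict $n$. For even $n$ the conjecture follows from the Alon--Tarsi conjecture \cite{HR,Onn}, which Drisko \cite{Drisko} and Glynn \cite{Glynn} proved for $n=p\pm1$ with $p$ an odd prime. Ercan \cite{Ercan1,Ercan2} recently proved Conjecture \ref{conj} for $n=p$, for $n=p+2$ and for $n\le121$.

Results of the second kind restrict the trees. Wild \cite{Wild} treated strongly base orderable matroids, which covers unions with no $K_4$-minor. Maezawa and Yazawa \cite{MY} settled the case in which every $T_c$ is a star. K\"uhn \cite{Kuhn} proved the conjecture for random and for suitably pseudorandom trees. For almost every even $n$, Ercan \cite{Ercan2} also proved Rota's conjecture in characteristic zero when slightly more than half of the bases are adapted to one subspace of a prescribed dimension.

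For large $n$, we extend the theorem on stars to arbitrary trees with many leaves.

\begin{theorem}\label{main}
There is an $n_0$ such that, for all $n\ge n_0$, Conjecture \ref{conj} holds in each of the following cases.
\begin{enumerate}[(a)]
\item Every $T_c$ has at least $\frac{29}{30}|V|$ leaves.
\item There is a set $U\subseteq V$ with $|U|\ge n^{3/5}$ such that every $T_c$ has at least $\frac{29}{30}|U|$ leaves that lie in $U$ and have their neighbor outside $U$.
\end{enumerate}
\end{theorem}

The leaves may vary from tree to tree, and no vertex has to be a leaf of all the trees. Nothing is assumed about degrees, edge multiplicities, expansion, or the parity of $n$.

\begin{remark}
We do not settle Conjecture \ref{conj} in full. Theorem \ref{main} says nothing about Hamilton paths, and it does not contain the result of \cite{Kuhn}. The constant $29/30$ is not optimized, but our argument in its present form cannot take it below $2/3$.
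\end{remark}

The proof rests on two theorems. We view a decomposition as an $n\times n$ array whose row $c$ holds the edges of $T_c$ and whose columns are spanning trees. Number the vertices $0,1,\ldots,n$, and let $W=[s]=\{1,\ldots,s\}$ for some $s<n$. A leaf $w\in W$ of $T_c$ is \textit{plain} in $T_c$ if its neighbor is not in $W$.

A \textit{pinning} is a set $\cP$ of triples $(c,j,w)\in[n]\times[n]\times W$, called \textit{pins}, such that $w$ is a leaf of $T_c$ and any two pins agree in at most one coordinate. The pin $(c,j,w)$ has \textit{cell} $(c,j)$ and \textit{symbol} $w$. It requires the edge of $T_c$ at $w$ to go in column $j$. It is \textit{plain} if $w$ is plain in $T_c$. We call $\cP$ \textit{admissible} if, whenever $(c,j,w)\in\cP$ and the neighbor $v$ of $w$ in $T_c$ satisfies $w<v\le s$, column $j$ contains a plain pin with symbol $v$. Define
$$Z(\cP)=\sum_{(\pi_1,\ldots,\pi_s)}\ \prod_{w=1}^s\sgn\pi_w .$$
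Here the sum is over all $s$-tuples of permutations of $[n]$ such that $\pi_1(c),\ldots,\pi_s(c)$ are distinct for every $c$, and $\pi_w(c)=j$ for every $(c,j,w)\in\cP$.

\begin{theorem}\label{congruence}
Let $p\le n$ be a prime and let $s=n-p+1$. If some admissible pinning $\cP$ satisfies $Z(\cP)\not\equiv0\pmod p$, then $T_1\cup\cdots\cup T_n$ decomposes into $n$ rainbow spanning trees.
\end{theorem}

The second theorem produces a nonzero count. For $a\in W$, let $R_a$ and $C_a$ be the sets of rows and of columns that contain no pin with symbol $a$, and let $\phi_a\colon R_a\to C_a$ be the increasing bijection. For $c\in R_a$, the cell $(c,\phi_a(c))$ is the \textit{target} of the pair $(c,a)$. A target is \textit{final} if it lies in row $n$ and in the last column that contains a target.

A \textit{switch} consists of two pins $(c',j',b)$ and $(c,j,b)$ with $c'<c$ and $j'<j$. Its \textit{square} is $\{c',c\}\times\{j',j\}$ and its \textit{corner} is $(c,j)$. To \textit{flip} the switch is to replace its pins by $(c',j,b)$ and $(c,j',b)$.

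\begin{theorem}\label{switching}
Let $\cP$ be a pinning whose targets are distinct. Suppose that each target, except possibly a final one, has been assigned a switch of $\cP$ whose corner is that target. Suppose also that the squares of these switches are pairwise disjoint, that no other pin lies in them, and that the exceptional target, if any, lies in no square and carries no pin. Then
$$\sum_{\cP'}Z(\cP')=\pm1,$$
where $\cP'$ runs over the pinnings obtained by flipping a subset of these switches.
\end{theorem}

Theorem \ref{congruence} combines Onn's determinantal identity \cite{Onn} with Glynn's congruence \cite{Glynn}. The closest earlier work is by Ercan. He uses Onn's identity with prescribed entries in \cite{Ercan1}. In \cite{Ercan2} he sums out $p-1$ matchings modulo a prime $p$ near $n$ and uses a mixed difference, in order to treat two copies of each basis in almost every even rank. His exceptional ranks arise because $p$ may divide the coefficient that remains. The sum in Theorem \ref{switching} is also a mixed difference, but its value is $\pm1$, so no prime is exceptional.

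\vspace{0.2cm}

{\noindent}{\bf Organization:} Theorems \ref{congruence} and \ref{switching} are proved in Section \ref{sec:tools}. In Section \ref{sec:main} we construct a pinning to which both apply, and deduce Theorem \ref{main}.

\section{Proofs of Theorem \ref{congruence} and Theorem \ref{switching}}\label{sec:tools}

We use two known results. In a Latin square of order $n$, each row and each column is a permutation of $[n]$. Each symbol also gives a permutation, which sends a row to the column where the symbol occurs in that row.

\begin{lemma}[Janssen \cite{Janssen}]\label{signs}
The product of the signs of all $3n$ row, column and symbol permutations of a Latin square of order $n$ depends only on $n$.
\end{lemma}

\begin{lemma}[Glynn \cite{Glynn}; see also {\cite[Lemma 8]{Ercan1}}]\label{glynn}
Let $p$ be a prime, and let $A\subseteq[n]^2$ have exactly $p-1$ cells in each row and each column. For a matrix $X=(X_{cj})$ of variables, the coefficient of $\prod_{(c,j)\in A}X_{cj}$ in $(\det X)^{p-1}$ is congruent to $(-1)^n$ modulo $p$.
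\end{lemma}

\subsection{Proof of Theorem \ref{congruence}}

\begin{proof}
Let $e_1,\ldots,e_n$ be the unit vectors of $\F_p^n$, and put $e_0=0$. Represent an edge $uv$ by $\pm(e_u-e_v)$. Then $n$ edges form a spanning tree if and only if their determinant is nonzero.

Let $P_c$ be the set of symbols of the pins in row $c$. Label the vectors of $T_c$ as $x_{c,1},\ldots,x_{c,n}$ so that $x_{c,w}=e_w-e_v$ for each $w\in P_c$, where $v$ is the neighbor of the leaf $w$. Set
$$F(x)=\sum_{(\sigma_1,\ldots,\sigma_n)}\ \prod_{c=1}^n\sgn\sigma_c\ \prod_{j=1}^n\det\left(x_{1,\sigma_1(j)},\ldots,x_{n,\sigma_n(j)}\right),$$
where the $\sigma_c$ range over the permutations of $[n]$ with $\sigma_c(j)=w$ for all $(c,j,w)\in\cP$. A nonzero term is a decomposition into rainbow spanning trees. So it suffices to show that $F(x)\ne0$.

For each $c$, the function $F$ is multilinear and alternating in the vectors $x_{c,v}$ with $v\in[n]\setminus P_c$. These vectors represent the tree $T_c-P_c$, so they form a basis of the span of $\{e_v: v\in[n]\setminus P_c\}$. Replacing each of them by the corresponding $e_v$ therefore multiplies $F$ by a nonzero scalar. Make this replacement in every row and call the resulting array $y$.

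{\bf Claim:} No term of $F(y)$ changes if each pinned vector $y_{c,w}$ is also replaced by $e_w$.

Fix $(\sigma_1,\ldots,\sigma_n)$. If a label $v>s$ occurs twice in some column, then the term is zero both before and after the replacement. Otherwise every column contains $e_v$ for every $v>s$. By adding such a vector if necessary, we turn the vector of each plain pin $(c,j,w)$ into $e_w$ without changing any determinant. Next consider a pinned vector $e_w-e_v$ with $w<v\le s$. By admissibility its column now contains $e_v$, so it too may be turned into $e_w$.

Every pinned vector not yet treated has the form $e_w-e_v$ with $1\le v<w$. Expand the product of the determinants multilinearly in these vectors. In a nonzero summand each unit vector occurs exactly $n$ times, so the sum of all the indices is $n(1+\cdots+n)$. This is the sum obtained by always choosing $e_w$, and any choice of $-e_v$ makes it smaller. Hence all other summands vanish, which proves the claim.

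It follows that $F(y)$ is the sum, over all Latin squares having symbol $w$ in cell $(c,j)$ for each $(c,j,w)\in\cP$, of the product of the row and column signs. By Lemma \ref{signs}, up to a global sign we may use the product of the symbol signs instead. Fix the permutations $\pi_1,\ldots,\pi_s$ of the first $s$ symbols. The cells they leave empty form a set $A$ with $n-s=p-1$ cells in each row and column. The signed sum over the ways of filling $A$ with the other symbols is the coefficient in Lemma \ref{glynn}. Therefore $F(y)=\pm Z(\cP)\neq0$ in $\F_p$.
\end{proof}

\subsection{Proof of Theorem \ref{switching}}

\begin{proof}
Flipping switches does not change the sets $R_a$ and $C_a$. A term of $Z(\cP')$ is thus determined by a family $\psi$ of bijections $\psi_a\colon R_a\to C_a$ whose cells $(c,\psi_a(c))$ are distinct and avoid the pins of $\cP'$.

Fix a family $\psi$ whose cells are distinct and avoid the pins outside the chosen switches. For the $i$-th switch, let $\alpha_i\in\{0,1\}$ indicate that $\psi$ avoids its two cells before the flip, and let $\beta_i$ indicate the same after the flip. A flip changes one permutation $\pi_b$ by a transposition. So the total contribution of $\psi$ to $\sum_{\cP'}Z(\cP')$ is
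\begin{equation}\label{eq:product}
\pm\prod_i(\alpha_i-\beta_i).
\end{equation}

Suppose that \eqref{eq:product} is nonzero. Then $\psi$ has a cell in every square. Choose one such cell in each square and match it with the corner of that square. The number of cells of $\psi$ equals the number of targets, so a cell is left over only if there is an exceptional target. In that case match the two. Now both coordinates of each cell are at most those of its partner; for the exceptional target this holds because it is final.

The row indices of the cells of $\psi$ add up to $\sum_a\sum_{c\in R_a}c$, and so do those of the targets. In the same way, both sets of column indices add up to $\sum_a\sum_{j\in C_a}j$. Hence every cell equals its partner. In particular,
$$\sum_{a\in W}\sum_{c\in R_a}c\,\psi_a(c)=\sum_{a\in W}\sum_{c\in R_a}c\,\phi_a(c).$$
By the rearrangement inequality, $\phi_a$ is the only bijection $R_a\to C_a$ that maximizes the inner sum. Thus $\psi=\phi$.

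Finally, the cells of $\phi$ are distinct, avoid the pins outside the switches, and meet each square exactly in its corner. So for $\psi=\phi$ we have $\alpha_i=0$ and $\beta_i=1$ for all $i$, and \eqref{eq:product} equals $\pm1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Throughout this section $n$ is sufficiently large. By the theorem of Baker, Harman and Pintz \cite{BHP}, the interval $[x-x^{0.525},x]$ contains a prime for all large $x$. We can therefore fix a prime $p$ for which $s=n-p+1$ satisfies
$$n^{0.55}\le s\le 2n^{0.55}.$$
Put $\ell=\lceil n^{0.1}\rceil$. We choose the set $W$ in Section \ref{sec:tech}, the targets in Section \ref{sec:targets}, and the pins in Section \ref{sec:pins}.

\subsection{Technical lemma}\label{sec:tech}

In the following lemma, $P_c$ is the set of leaves to be pinned in row $c$. The rows $c>t$ will be those whose tree has a vertex $h_c\in W$ of very large degree. They do not occur in case (b), where $t=n$.

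\begin{lemma}\label{lem:tech}
Under either hypothesis of Theorem \ref{main}, we can renumber the vertices and the trees, and choose an integer $t$ with $n-2n^{0.65}\le t\le n$, sets $P_c\subseteq W=[s]$ of leaves of $T_c$, and vertices $h_{t+1}\le\cdots\le h_n$ of $W$, so that the following hold.
\begin{enumerate}[(i)]
\item $P_1=W$, and $|W\setminus P_c|\le s/15$ for all $c$.
\item For all $a\in W$ and all $i$, at most $0.098\ell$ indices $c\le t$ with $\lceil c/\ell\rceil=i$ satisfy $a\notin P_c$.
\item If $c\le t$, then every vertex of $P_c$ is plain in $T_c$. If $c>t$, then $h_c\notin P_c$, and every vertex of $P_c\setminus\{s\}$ is plain or adjacent to $h_c$ in $T_c$. No vertex occurs more than $n^{0.1}$ times among the $h_c$.
\item If $c>t$, then some $z_c\in P_c$ is plain in $T_c$ or equals $s$, except possibly when $c=n$ and $h_n=s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In place of (ii), it is enough to arrange the following.
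\begin{enumerate}
\item[(ii$'$)] Each $a\in W$ lies outside $P_c$ for at most $0.096n$ values of $c$.
\end{enumerate}
Indeed, put $T_2,\ldots,T_t$ in random order. Each number counted in (ii) is then hypergeometric with mean at most $0.097\ell$. So (ii) holds with high probability, by the Chernoff bound and a union bound.

In case (b), call a vertex of $U$ \textit{bad} for $T_c$ unless it is a leaf of $T_c$ with its neighbor outside $U$. In case (a), put $U=V$ and call the non-leaves of $T_c$ bad. Delete from $U$ the vertices that are bad for $T_1$ or for more than $0.095n$ trees. The remaining set $U'$ satisfies
$$|U'|\ge\left(1-\frac1{30}-\frac1{30\cdot0.095}\right)|U|>0.6157|U|.$$

\begin{description}
\item Case (b): Let $W$ be a random $s$-subset of $U'$, let $P_c$ consist of its vertices that are not bad for $T_c$, and put $t=n$. At most $0.055|U'|$ vertices of $U'$ are bad for any one tree. So (i) holds with high probability, and the other conditions are immediate.

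\item Case (a): A \textit{hub} of $T_c$ is a vertex of degree at least $n^{0.95}$. Each tree has at most $2n^{0.05}$ hubs. Obtain $U_0$ from $U'$ by deleting the vertices that are hubs of more than $n^{0.1}$ trees; there are at most $2n^{0.95}$ of these. A \textit{center} of $T_c$ is a vertex adjacent to more than $|U_0|/2$ leaves of $T_c$ that lie in $U_0$. Each tree has at most one center. Since $2|U_0|>n$, some $z\in U_0$ is the center of at most one tree.

Obtain $U_1$ from $U_0$ by deleting $z$, the centers of the trees in which $z$ is not a leaf, and all hubs of the trees in which $z$ is a hub. Then
$$|U_1|\ge|U_0|-0.095n-o(n)\ge0.52n.$$
Form $S\subseteq U_1$ by taking each vertex independently with probability
$$q=\frac{s+n^{0.54}}{|U_1|}=\Theta(n^{-0.45}).$$
Call a leaf of $T_c$ \textit{lost} if both it and its neighbor lie in $S\cup\{z\}$, and the neighbor is not a hub of $T_c$. With high probability all of the following hold.
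\begin{enumerate}[1.]
\item $|S|=s+(1+o(1))n^{0.54}$, and each tree has at most $0.065s$ non-leaves in $S$.
\item If $h$ is a hub but not a center of $T_c$, then $S$ contains at least $s/10$ leaves of $T_c$ that are not adjacent to $h$.
\item Each tree has $O(n^{0.52})$ lost leaves.
\item At most $n^{0.3}$ pairs of vertices of $S$ are hubs of a common tree, and $z$ is lost in at most $n^{0.9}$ trees.
\end{enumerate}
Statements 1 and 2 follow from the Chernoff bound. For 2, note that $U_1$ contains at least $|U_1|-(n+1)/30-|U_0|/2\ge0.17n$ such leaves.

For 3, first reveal which non-leaves of $T_c$ lie in $S$. Among these, the degrees of the non-hubs are smaller than $n^{0.95}$ and have expected sum at most $2qn$. By the Chernoff bound, this sum exceeds $n^{0.97}$ with probability at most $2^{-n^{0.02}}$. Otherwise at most $n^{0.97}+n^{0.95}$ leaves can be lost, where the second term accounts for the neighbors of $z$. A second Chernoff bound and a union bound give 3. Statement 4 follows from Markov's inequality, because the two expectations are $O(n^{1.1}q^2)=O(n^{0.2})$ and $O(qn)$.

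Fix such an $S$. Delete from it the vertices of the pairs in 4, and the vertices that are lost in more than $n^{0.99}$ trees. By 3 and 4, this removes $O(n^{0.53})$ vertices. Then delete arbitrary vertices until $s-1$ remain. In all, $o(s)$ vertices have been deleted. Add $z$ to obtain $W$, and give $z$ the number $s$.

Each tree now has at most one hub in $W$. List first the $t$ trees with no hub in $W$, beginning with $T_1$. For each of the other trees, of which there are at most $sn^{0.1}$, let $h_c$ be its hub in $W$. List these trees in nondecreasing order of $h_c$, and put the tree with center $z$ last if there is one. Let $P_c$ consist of the leaves of $T_c$ in $W$ that are plain or adjacent to a hub. If $c>t$ and $z$ is a leaf of $T_c$, include $z$ as well.

Every vertex of $W$ is a leaf of $T_1$, so $P_1=W$. Every vertex of $W\setminus P_c$ is a non-leaf or a lost leaf of $T_c$. This gives (i) and (ii$'$), and (iii) holds by construction.

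It remains to check (iv). If $h_c$ is not a center of $T_c$, then by 2 and 3 some leaf of $T_c$ in $W$ is neither lost nor adjacent to $h_c$. This leaf is plain. If $h_c$ is a center of $T_c$ and $h_c\ne z$, then $h_c\in U_1$, so $z$ is a leaf of $T_c$ and we take $z_c=z=s$. In the remaining case $c=n$ and $h_n=s$.\qedhere
\end{description}
\end{proof}

\subsection{Placing the targets}\label{sec:targets}

Apply Lemma \ref{lem:tech} and put $R_a=\{c: a\notin P_c\}$. Call a row $c$ \textit{ordinary} if $c\le t$ and \textit{special} otherwise. We now define increasing maps $\phi_a\colon R_a\to[n]$, and we let $C_a$ be the image of $\phi_a$. The pinning will be built so that these sets and maps have the meaning given in the introduction.

\medskip
\noindent{\bf Ordinary rows:} Put $L=\lceil0.098\ell\rceil$, and let $r(a)\in\{0,\ldots,9\}$ be the residue of $a$ modulo $10$. If $c$ is the $k$-th ordinary row of $R_a$ with $\lceil c/\ell\rceil=i$, set
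$$\phi_a(c)=10\big((i+3a)L+k\big)+r(a).$$
By (ii) we have $k\le L$, so these values increase with $c$. They lie between $2$ and $(0.98+o(1))n$. A column $j$ receives at most one target for each $a\equiv j\pmod{10}$, and no others. Hence it contains at most $d=\lceil s/10\rceil$ targets.

\medskip
\noindent{\bf Special rows:} Put $K=\lceil n^{0.15}\rceil$ and $g=\lceil n^{0.2}\rceil$. For a special row $c\in R_a$, the value $\phi_a(c)$ will be an even number in the interval
$$I(c,a)=\lceil0.99n\rceil+(c-t)g+aK+\{1,\ldots,K\}.$$
These intervals lie in $[n]$, since $(n-t)g+(s+1)K=o(n)$. As $g>K$, any such choice keeps $\phi_a$ increasing. Each of these columns receives at most $sK/g+1=o(s)$ targets.

First choose the \textit{hub targets} $(c,\phi_{h_c}(c))$ arbitrarily. Since the $h_c$ are nondecreasing, their columns are more than $K$ apart. Then choose the other targets one at a time, so that
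\begin{equation}\label{eq:avoid}
\phi_a(c)\notin C_{h_c}\text{ and column }\phi_a(c)\text{ contains no hub target}\qquad(c>t,\ a\ne h_c).
\end{equation}
When choosing $\phi_a(c)$, we must avoid three kinds of values in $I(c,a)$:
\begin{itemize}
\item at most one column of a hub target;
\item at most one value of $\phi_{h_c}$ already chosen;
\item at most two values already chosen in each special row $c''$ with $h_{c''}=a$.
\end{itemize}
By (iii) this excludes at most $2+2n^{0.1}$ of the at least $\lfloor K/2\rfloor$ even numbers in $I(c,a)$. So the choice is possible.

\medskip
\noindent{\bf Squares:} Row $1$ has no targets. To each row $c\ge2$ we assign an ordinary row $c'<c$. If $c$ is ordinary, let $c'=c-1$. For the special rows choose distinct ordinary rows $c'$, with $z_c\in P_{c'}$ whenever $z_c$ is defined. This is possible by (ii), since $n-t=o(n)$.

If $t<n$ and $h_n=s$, then the hub target in row $n$ is final, because $I(n,s)$ lies to the right of all the other intervals. We declare this target exceptional. To every other target $(c,j)$ we assign the square
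$$\{c',c\}\times\{j-1,j\}.$$

These squares are pairwise disjoint. Indeed, suppose that the squares of two targets in ordinary rows share a row. Then the rows of the targets differ by at most $1$, and so do their values of $i$. If they belong to the same symbol $a$, their columns differ by at least $10$. If not, their values of $i+3a$ differ by at least $2$, so their columns differ by at least $10L$. The squares of targets in special rows lie to the right of all these squares. Two of them share a row only if their targets lie in the same row, and then the targets have distinct even columns. The same argument shows that the exceptional target lies in no square. In particular, all targets are distinct.

Finally, note that no target or square meets the set of columns
$$J=\{j:0.985n<j\le0.99n\}.$$

\subsection{Placing the pins}\label{sec:pins}

\begin{proof}[Proof of Theorem \ref{main}]
We build a pinning $\cP$ in which each symbol $b$ occurs exactly in the rows outside $R_b$ and the columns outside $C_b$. There are three steps.

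\medskip
\noindent{\bf Step 1: the switches.} For each square $\{c',c\}\times\{j-1,j\}$ we choose a symbol $b$ and add the pins $(c',j-1,b)$ and $(c,j,b)$.

For the square of a hub target take $b=z_c$, which is defined by (iv) and lies in $P_c\cap P_{c'}$. No two of these squares share a row or a column. By \eqref{eq:avoid} and the parity of the targets in special rows, the hub target is the only target in columns $j-1$ and $j$. Since $z_c\ne h_c$, neither column lies in $C_b$.

Treat the other squares one at a time, and choose $b$ so that:
\begin{enumerate}[1.]
\item $b\in P_c\cap P_{c'}$, and $j-1,j\notin C_b$;
\item no earlier switch with symbol $b$ meets the rows $c',c$ or the columns $j-1,j$;
\item $b\ne h_{c''}$ for every special row $c''$ with a target in column $j$.
\end{enumerate}
Condition 1 excludes at most $2s/15+2d$ symbols. The switches that meet row $c$ or $c'$ have their corners in at most five rows. For ordinary $c$ these are $c-1$, $c$, $c+1$ and at most two special rows; for special $c$ they are $c$, $c'$ and $c'+1$. The switches that meet column $j-1$ or $j$ have their corners in three columns. So condition 2 excludes at most $5s/15+3d$ symbols. Condition 3 excludes $o(s)$. The total is at most
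$$\frac{7s}{15}+5d+o(s)=\left(\frac{29}{30}+o(1)\right)s<s,$$
so a suitable $b$ exists.

\medskip
\noindent{\bf Step 2: the other pins in special rows.} For each special row $c$ and each $b\in P_c$ not yet pinned in that row, add a pin $(c,j,b)$ with $j\in J$. Choose a column $j$ that so far contains no pin in row $c$, no pin with symbol $b$ or $h_c$, and no pin in a special row $c''$ with $h_{c''}=b$. This excludes at most $s+2(n-t)+sn^{0.1}=o(n)$ columns of $J$, so it is possible. At the end of this step, no column of $J$ contains both a pin in a special row $c$ and a pin with symbol $h_c$.

\medskip
\noindent{\bf Step 3: the other pins in ordinary rows.} Treat the symbols $b$ in turn. Consider the rows outside $R_b$ and the columns outside $C_b$ that do not yet contain a pin with symbol $b$. All these rows are ordinary. The two sets have the same size, which is at least $|J|-(n-t)\ge0.004n$.

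Join a row to a column if their cell carries no pin and lies in no square. Each row and each column has only $O(s)$ other cells. So every vertex of this bipartite graph is adjacent to more than half of the opposite side, and Hall's theorem gives a perfect matching. Add pins with symbol $b$ along it.

\medskip
The resulting pinning $\cP$ has the prescribed sets $R_a$ and $C_a$, and hence the prescribed targets. The exceptional target lies in a special row, outside $J$ and outside the squares, so it carries no pin. Thus $\cP$ satisfies the hypotheses of Theorem \ref{switching}.

\medskip
{\bf Claim:} Every pinning $\cP'$ obtained by flipping some of the switches of Step 1 is admissible.

Let $(c,j,w)\in\cP'$, and suppose that the neighbor $v$ of $w$ in $T_c$ satisfies $w<v\le s$. Then $w\neq s$ and $w$ is not plain. By (iii), row $c$ is special and $v=h_c$. By (iv), the pin does not belong to the switch of a hub target. We show that column $j$ received a pin with symbol $h_c$ in Step 3. Such a pin lies in an ordinary row, so it is plain.

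Suppose first that $(c,j,w)$ belongs to a switch, with corner in column $j_0$. By \eqref{eq:avoid} and parity, neither $j_0$ nor $j_0-1$ lies in $C_{h_c}$. So column $j$ contains a pin with symbol $h_c$. Every switch that meets column $j$ has its corner in column $j_0$, which contains no hub target. By condition 3, none of these switches has symbol $h_c$. Since $j\notin J$, the pin was added in Step 3.

Otherwise $(c,j,w)$ was added in Step 2, and $j\in J$. Again $j\notin C_{h_c}$. No switch meets column $j$, and Step 2 put no pin with symbol $h_c$ there. So this pin was added in Step 3, and the claim follows.

\medskip
By Theorem \ref{switching}, the integers $Z(\cP')$ add up to $\pm1$. At least one of them is therefore not divisible by $p$. By the claim and Theorem \ref{congruence}, the multigraph $T_1\cup\cdots\cup T_n$ decomposes into $n$ rainbow spanning trees.
\end{proof}

\end{document}
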